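\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\tD}{\widetilde{\mathfrak D}}
\newcommand{\tF}{\widetilde{\mathfrak F}}
\newcommand{\R}{\mathbb R}
\newcommand{\un}[1]{[\![#1]\!]}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{rmrk}[thrm]{Remark}

\begin{document}
\title{Sharp smallness conditions for the stability of systems with small cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cross-diffusion systems with no-flux boundary conditions that are perturbations of decoupled linear drift-diffusion equations. For bounded data, measurable coefficients and Lipschitz domains in any dimension, we prove existence, uniqueness and Lipschitz dependence on the data and on the nonlinearities in every $L^p$ space. The estimates are time independent, with no gradient structure imposed on the drift. For regular data they also hold in $H^2$. Three smallness conditions appear, concerning the amplitude of the perturbation, the jumps of the datum and its mass. Explicit examples show that each is sharp up to a constant factor. One of them is a uniformly parabolic system with infinitely many bounded solutions for the same initial densities.
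\end{abstract}

\subjclass{35K55, 35B30, 35A02, 35Q92}
\keywords{Cross diffusion, Continuous dependence, Quasilinear parabolic systems, Non-uniqueness}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

This paper concerns $m$ populations whose interactions are weak compared with their individual motion. Their densities $u=(u_1,\dots,u_m)$ solve
\begin{equation}\label{eq:main}
\begin{aligned}
\partial_tu-\div\left[\fD(t,x,u)\nabla u-\fF(t,x,u)u\right]&=0&&\text{in }\Omega,\ t>0,\\
\left[\fD(t,x,u)\nabla u-\fF(t,x,u)u\right]\cdot\nu&=0&&\text{on }\partial\Omega,\ t>0,\\
u(0,\cdot)&=u^0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where
\[
\fD(t,x,y)=D(t,x)+\epsilon\Phi(t,x,y),\qquad \fF(t,x,y)=F(t,x)+\epsilon\Psi(t,x,y),
\]
and $D$ and $F$ do not couple the species. We ask how small $\epsilon$ must be for $u$ to depend on $u^0$, $\Phi$ and $\Psi$ in a Lipschitz way, uniformly in time.

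Alasio, Bruna and Capdeboscq \cite{ABC} proved such an estimate in $H^2$, for $d\le3$, regular coefficients and compatible data. Their bound on $\epsilon$ depends on $\|u^0\|_{H^2}$. It also depends on the final time, unless each $D_i$ is autonomous and $F_i=-D_i\nabla V_i$. In that case, exponential convergence to equilibrium was shown in \cite{ARSW} under a smallness condition on $\nabla V_i$. Other perturbative results can be found in \cite{BBEP,CRR,DM}.

The closest result for rough data is due to Seis and Winkler \cite{SW}. They consider perturbations of the heat equation on the torus, without drift, and data that are small in $L^\infty$. They obtain uniqueness in a small ball of a Carleson-type space, and $L^\infty$ stability with respect to the data. Auscher and Bechtel \cite{AB} treat scalar equations on $\R^d$ with uniformly continuous coefficients and data. Among their open problems are the case of systems and uniqueness for data that are merely bounded. We address both questions on bounded domains, for systems close to diagonal ones. Like these authors, we use scale-invariant norms in the spirit of Koch and Tataru \cite{KT}. That De Giorgi--Nash theory survives small bounded perturbations is known from \cite{Au,HK}.

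Two classes of models illustrate the results.

\begin{xmpl}[Size exclusion]\label{ex:size}
The lattice model of \cite{BDPS}, in the normalisation of \cite{ABC}, has
\[
\fD(u)=\begin{pmatrix}D_1(1-\epsilon\bar N_2u_2)&\epsilon D_1\bar N_2u_1\\ \epsilon D_2\bar N_1u_2&D_2(1-\epsilon\bar N_1u_1)\end{pmatrix}.
\]
Here, and in the hard-sphere model of \cite{BC}, $\Phi$ and $\Psi$ are linear in $u$, and $\epsilon u_i$ is proportional to a local volume fraction. Our conditions reduce to the smallness of $\epsilon\|u^0\|_{L^\infty}$. Segregated initial states and Lipschitz external potentials are allowed.
\end{xmpl}

\begin{xmpl}[Saturating interactions]\label{ex:sat}
Let $\Phi$ and $\Psi$ be bounded and globally Lipschitz in $u$. Then one bound on $\epsilon$ serves for all continuous probability densities $u^0_i$, however concentrated. For discontinuous probability densities we show that in general no such bound exists.
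\end{xmpl}

For the hard-sphere model, the simulations in \cite{ABC} break down when $\fD$ loses coercivity. One may therefore hope for stability throughout the range where \eqref{eq:main} is uniformly parabolic. We show that this is false for the class \eqref{eq:main}, and we identify three separate obstructions.

\subsection{Outline of the results}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded, connected Lipschitz domain. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\bar v$ for the mean of $v$ on $\Omega$, and $\Omega_r(x)=\Omega\cap B_r(x)$. The BMO seminorm is
\[
\|v\|_*=\sup_{x\in\overline\Omega,\ r>0}\ \inf_{a\in\R^m}\Big(\frac1{|\Omega_r(x)|}\int_{\Omega_r(x)}|v-a|^2\Big)^{1/2}\le\|v\|_\infty .
\]
Coefficient tensors are measured in the operator norm. The reference coefficients act by $(D\nabla u)_i=D_i\nabla u_i$ and $(Fu)_i=F_iu_i$. They are measurable, and
\[
D_i(t,x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |D|+|F|\le M,
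\]
with $\lambda>0$. A constant is \emph{structural} if it depends only on $d$, $m$, $\Omega$, $\lambda$ and $M$. The perturbations are measurable in $(t,x)$. On the set $\{|y|\le\rho\}$, uniformly in $(t,x)$, we assume that $|\Phi|+|\Psi|\le L_0(\rho)<\infty$, and that the Lipschitz constants of $\Phi$ and $\Psi$ in $y$ have sum at most $L_1(\rho)<\infty$.

\begin{dfntn}
A \emph{weak solution} of $\partial_tw=\div j+k$ on a bounded interval $I$ is a function $w\in C(\overline I;L^2(\Omega))\cap L^2(I;H^1(\Omega))$ such that $j,k\in L^2(I\times\Omega)$ and
\[
\frac{d}{dt}\int_\Omega w\cdot\varphi=-\int_\Omega j:\nabla\varphi+\int_\Omega k\cdot\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\]
All equations are understood in this sense, so the no-flux condition is always included. A weak solution of \eqref{eq:main} is \emph{admissible} if
$|\fD(t,x,u)-D|+|\fF(t,x,u)-F|\le c$ almost everywhere, where $c$ is the constant below.
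\end{dfntn}

The statements involve structural constants $c,\gamma>0$ and $K\ge1$. Given $R\ge\|u^0\|_\infty$, we consider three conditions:
\begin{itemize}
\item[\textbf{(S1)}] (amplitude) $\epsilon L_0(KR)\le c$;
\item[\textbf{(S2)}] (jumps) $\epsilon L_1(KR)\,\|u^0-g\|_*\le c$ for some Lipschitz function $g$;
\item[\textbf{(S3)}] (mass) $\epsilon L_1(KR)\,|\bar u^0|\le c$.
\end{itemize}
The first gives existence, the second gives uniqueness and stability, and the third makes the stability uniform in time.

\begin{prpstn}\label{prop:exist}
Under \textbf{(S1)}, problem \eqref{eq:main} has a global admissible solution, and every admissible solution satisfies
\begin{equation}\label{eq:sup}
\|u(t)\|_\infty\le\tfrac K2\left(e^{-\gamma t}R+|\bar u^0|\right)\le KR .
\end{equation}
If \textbf{(S2)} also holds, there is only one admissible solution. If $u^0\in C(\overline\Omega)$, it is the only bounded weak solution along which $\fD$ is uniformly coercive.
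\end{prpstn}

\begin{rmrk}
Under \textbf{(S1)}, every weak solution with $|u|\le KR$ is admissible. If $\epsilon L_0(\infty)\le c$, every weak solution is. Condition \textbf{(S2)} holds automatically for continuous data, and more generally for data in the closure VMO of the Lipschitz functions. Unbounded data are treated in Remark~\ref{rem:bmo}.
\end{rmrk}

We now consider a second problem, with coefficients $\tD,\tF$ and datum $\tilde u^0$. Admissibility refers to the same $D$ and $F$. Set $\mathcal K=[0,\infty)\times\overline\Omega\times\overline{B_{KR}(0)}$ and
\[
\mathcal E_0=\sup_{\mathcal K}|\tD-\fD|+\sup_{\mathcal K}|\tF-\fF| .
\]
The following is the main result. It requires no Lipschitz condition on $\tD$ and $\tF$.

\begin{thrm}\label{thm:main}
Assume \textbf{(S1)} and \textbf{(S2)}, and let $u$ be the admissible solution of \eqref{eq:main}. Let $\tilde u$ be an admissible solution of the second problem with $|\tilde u|\le KR$; this bound is automatic if $\|\tilde u^0\|_\infty\le R$. Write $w^0=\tilde u^0-u^0$. For $1\le p\le q\le\infty$ and $0<t\le T$,
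\begin{equation}\label{eq:stab}
\|\tilde u(t)-u(t)\|_q\le\Gamma\left(e^{-\gamma t}\min(t,1)^{-\frac d2\left(\frac1p-\frac1q\right)}\|w^0\|_p+|\bar w^0|+R\,\mathcal E_0\right).
\end{equation}
The constant $\Gamma$ depends only on the structure, on $T$, and on an upper bound for $\epsilon L_1(KR)(R+\|\nabla g\|_\infty)$. If \textbf{(S3)} holds, $\Gamma$ is independent of $T$.
\end{thrm}

In particular, if
\[
\epsilon\le\epsilon_0(R)=\frac{c}{L_0(KR)+R\,L_1(KR)},
\]
then all three conditions hold with $g=0$, and $\Gamma$ is structural. Two solutions of the same system with the same masses then approach each other exponentially fast, for any bounded time-dependent drift. For autonomous coefficients, the choice $\tilde u=u(\cdot+h)$ shows that $u(t)$ converges exponentially fast in $L^\infty$. Two models that differ by $O(\epsilon^2)$ have solutions that differ by $O(\epsilon^2)$ in $L^\infty$ for all times, if the data agree.

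The same conditions give stability in the norm estimated in \cite{ABC,ARSW}, that of
\[
W(I)=C(\overline I;H^2(\Omega))\cap H^1(I;H^1(\Omega)).
\]

\begin{thrm}\label{thm:strong}
Let $\Omega$ be of class $C^2$, in any dimension. Let $\fD,\fF,\tD,\tF$ be $C^1$ on $\mathcal K$, with first derivatives that are bounded and uniformly Lipschitz in $y$. Let $u^0,\tilde u^0\in H^2(\Omega)\cap C(\overline\Omega)$ be bounded by $R$, each satisfying the boundary condition of its own problem at $t=0$. Assume \textbf{(S1)} for both problems. Then $u,\tilde u\in W(0,T)$ for every $T$, and
\[
\sup_{0\le s\le T}\|\tilde u-u\|_{W(s,s+1)}\le\Gamma\left(\|w^0\|_{H^2}+\|w^0\|_\infty+\|(\tD-\fD,\tF-\fF)\|_{C^1(\mathcal K)}\right).
\]
Here $\Gamma$ depends on the structure, $T$, $R$, the bounds on the coefficients, and the $H^2$ norms and moduli of continuity of the data. If \textbf{(S3)} holds, $\Gamma$ is independent of $T$.
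\end{thrm}

\begin{rmrk}
For $d\le3$ we have $H^2(\Omega)\subset C^{1/2}(\overline\Omega)$, and the regularity assumptions of \cite{ABC} imply those above. We thus obtain their estimate with a bound on $\epsilon$ that involves neither $T$ nor any derivative of the data or of $D$ and $F$. Time independence has to be stated on windows of fixed length, since distinct constant solutions are at distance of order $\sqrt T$ in $H^1(0,T;H^1(\Omega))$.
\end{rmrk}

Finally, none of the three conditions can be removed.

\begin{thrm}\label{thm:sharp}
Let $\Omega=(0,1)$, $D_i=1$ and $F_i=0$. In each case below there are a constant $C_0$ and smooth functions $\Phi(y),\Psi(y)$, vanishing at $0$, with the following property. For every small $\epsilon>0$ there is a datum that satisfies the named condition with $C_0$ in place of $c$, satisfies the other two conditions, and behaves as described.
\begin{itemize}
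\item[(a)] \textbf{(S1)}: $m=2$, $\Phi=0$, the datum is smooth and compatible, and there is no bounded global weak solution.
\item[(b)] \textbf{(S2)}: $m=3$, $\Psi=0$, the $u^0_i$ are bounded probability densities, and there are infinitely many nonnegative admissible solutions.
\item[(c)] \textbf{(S3)}: $m=3$, $\Phi=0$, the datum is constant, and \eqref{eq:stab} holds with no constant independent of $T$, even for smooth compatible $\tilde u^0$ with $\bar w^0=0$ and $\mathcal E_0=0$.
\end{itemize}
\end{thrm}

Part (a) adapts the blow-up of Pol\'a\v cik and \v Sver\'ak \cite{PS} to no-flux conditions. Part (b) rests on an unstable self-similar solution, the mechanism proposed by Jia and \v Sver\'ak \cite{JS} for the Navier--Stokes equations. The non-uniqueness found recently in \cite{CJSY} concerns a degenerate system of mixed hyperbolic--parabolic type, whereas in (b) the diffusion matrix is arbitrarily close to the identity. Singularities caused by large, uniformly elliptic diffusion coefficients are constructed in \cite{SJ,AEK}. We do not determine the best value of $c$, and we do not claim that the particular models of Example~\ref{ex:size} fail at these thresholds.

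\section{Proof of Proposition \ref{prop:exist} and Theorems \ref{thm:main} and \ref{thm:strong}}

The letter $C$ denotes structural constants, and $\alpha\in(0,\frac12)$ is a structural exponent fixed in Appendix~\ref{app}. Let $Q_r(t,x)=(t-r^2,t)\times\Omega_r(x)$. For $I=(s,s')$ with $|I|\le2$, set
\begin{align*}
\|f\|_{Y(I)}&=\sup\Big\{r^{-d/2}\Big(\frac{\sqrt{t-s}}{r}\Big)^{\alpha}\|f\|_{L^2(Q_r(t,x))}:\ x\in\overline\Omega,\ t\le s',\ 0<r^2\le t-s\Big\},\\
\|w\|_{X(I)}&=\|w\|_{L^\infty(I\times\Omega)}+\|\nabla w\|_{Y(I)}+\sup_{t\in I}\,(t-s)^{\alpha/2}[w(t)]_{C^\alpha(\Omega)},\\
N_I(w)&=\sup_{t\in I}\|w(t)\|_2+\|\nabla w\|_{L^2(I\times\Omega)}+\|\partial_tw\|_{L^2(I;(H^1)')+L^1(I;L^2)} .
\end{align*}
The norm $Y(I)$ increases with $I$ and with $|f|$. From the definition and a covering of $\Omega$,
\begin{gather}
\|f\|_{L^2(I\times\Omega)}\le C\|f\|_{Y(I)},\qquad \|f\|_{Y(I)}\le C|I|^{1/2}\|f\|_{L^\infty(I\times\Omega)},\label{eq:Y1}\\
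\|f\|_{Y(s,s')}\le\Big(\frac{s'-s}{s'-s_0}\Big)^{\alpha/2}\|f\|_{Y(s_0,s')}\qquad\text{for }s_0\le s.\label{eq:Y2}
\end{gather}

We need three lemmas on the linear system
\begin{equation}\label{eq:lin}
\partial_tw=\div(A\nabla w+Bw+f)+k,\qquad w(s)=w^0 .
\end{equation}
They are proved in Appendix~\ref{app}.

\begin{lmm}\label{lem:L2}
\emph{(i)} For $v\in L^2(I;H^1)\cap H^1(I;(H^1)')$ we have $\|bv\|_{L^2(I\times\Omega)}\le C\|b\|_{Y(I)}N_I(v)$.

\emph{(ii)} Let $A$ be bounded and uniformly coercive. There are $\delta',C'>0$, depending only on the structure and on the bounds for $A$, such that if $\|B\|_{Y(I)}\le\delta'$, then \eqref{eq:lin} has a unique weak solution for all square integrable $w^0,f,k$, and
\[
N_I(w)\le C'\left(\|w^0\|_2+\|f\|_{L^2(I\times\Omega)}+\|k\|_{L^1(I;L^2)}\right).
\]
\end{lmm}

\begin{lmm}\label{lem:short}
There is a structural $\delta>0$ such that, if $|A-D|\le\delta$, $\|B\|_{Y(I)}\le\delta$ and $k=0$, then Lemma~\ref{lem:L2}(ii) applies and
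\begin{align}
\|w\|_{X(I)}&\le C\left(\|w^0\|_\infty+\|f\|_{Y(I)}\right),\label{eq:X}\\
\|\nabla w\|_{Y(I)}&\le C\left(\|w^0\|_*+\|f\|_{Y(I)}\right)&&\text{if }B=0,\label{eq:bmo}\\
\|w(t)\|_q&\le C(t-s)^{-\frac d2\left(\frac1p-\frac1q\right)}\|w^0\|_p&&\text{if }f=0,\ 1\le p\le q\le\infty.\label{eq:pq}
\end{align}
\end{lmm}

\begin{lmm}\label{lem:long}
Write $\un f=\sup_{t\ge s}\|f\|_{Y(t,t+1)}$. There are structural $\delta_1,\gamma,K$ such that, if $|A-D|\le\delta_1$ on $(s,\infty)\times\Omega$, $\un{B+F}\le\delta_1$ and $k=0$, then
\[
\|w\|_{X(t,t+1)}\le\tfrac K2\left(e^{-\gamma(t-s)}\|w^0\|_\infty+|\bar w^0|+\un f\right)\qquad\text{for }t\ge s.
\]
\end{lmm}

This fixes $\gamma$ and $K$. The constant $c$ is chosen small in terms of $\delta$ and $\delta_1$ in the proofs below. To put equations in the form \eqref{eq:lin} we use the following fact:
\begin{equation}\label{eq:split}
|G|\le b|w|+a\quad\Longrightarrow\quad G=Bw+f\ \text{ with }|B|\le b,\ |f|\le a .
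\end{equation}
Indeed, take $f=aG/(b|w|+a)$ and $B\xi=(G-f)(w\cdot\xi)/|w|^2$, with $0/0=0$.

The next lemma shows that on short intervals the gradient of a solution is controlled by the jumps of its datum.

\begin{lmm}\label{lem:apriori}
Let $u$ be admissible with $\|u^0\|_\infty\le R$, and let $b_u=|u|+|\nabla u|$. Then \eqref{eq:sup} holds, and
\begin{equation}\label{eq:bu1}
\|b_u\|_{Y(t,t+1)}\le C\left(e^{-\gamma t}R+|\bar u^0|\right).
\end{equation}
For every Lipschitz $g$ and $\eta>0$ there is $\tau\in(0,1]$, depending only on the structure and on an upper bound for $(R+\|\nabla g\|_\infty)/\eta$, such that
\begin{equation}\label{eq:bu2}
\sup_{s\ge0}\|b_u\|_{Y(s,s+\tau)}\le C\|u^0-g\|_*+\eta .
\end{equation}
\end{lmm}

\begin{proof}
By \eqref{eq:Y1}, Lemma~\ref{lem:long} applies with $A=\fD(u)$ and $B=-\fF(u)$ when $c$ is small. This gives \eqref{eq:sup} and \eqref{eq:bu1}. The function $u-g$ solves \eqref{eq:lin} with $A=\fD(u)$, $B=0$ and $f=\fD(u)\nabla g-\fF(u)u$. Hence \eqref{eq:bmo} and \eqref{eq:Y1} give
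\[
\|b_u\|_{Y(0,\sigma)}\le C\|u^0-g\|_*+C\sigma^{1/2}(R+\|\nabla g\|_\infty).
\]
Choose $\sigma\le1$ so that the last term is at most $\eta$, and let $\tau\le\sigma/2$. If $s\le\sigma/2$, then $(s,s+\tau)\subset(0,\sigma)$ and we are done. If $s>\sigma/2$, then \eqref{eq:Y2} with $s_0=s-\sigma/2$ and \eqref{eq:bu1} give $\|b_u\|_{Y(s,s+\tau)}\le C(2\tau/\sigma)^{\alpha/2}R$. This is at most $\eta$ for small $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Consider the closed convex set $\{|h|\le KR\}$ in $L^2_{\rm loc}([0,\infty);L^2(\Omega))$. Map $h$ to the solution of \eqref{eq:lin} with $A=\fD(h)$, $B=-\fF(h)$, $f=k=0$ and datum $u^0$. By \textbf{(S1)} and Lemma~\ref{lem:long}, the set is mapped into itself. The image is relatively compact by the energy estimate and the Aubin--Lions lemma. If $h_n\to h$, the coefficients converge boundedly in measure, so every limit point of the images solves the linear problem associated with $h$. That problem has only one solution, so the map is continuous. The Schauder--Tychonoff theorem yields a fixed point, which is an admissible solution.

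We prove uniqueness in the notation of Theorem~\ref{thm:main}. Let $\Lambda=\epsilon L_1(KR)$ and $w=\tilde u-u$. The difference of the two fluxes is $\tD(\tilde u)\nabla w-\tF(\tilde u)w+G$, where
\[
G=\big(\tD(\tilde u)-\fD(u)\big)\nabla u-\big(\tF(\tilde u)-\fF(u)\big)u,\qquad |G|\le(\Lambda|w|+\mathcal E_0)\,b_u .
\]
By \eqref{eq:split}, $w$ solves \eqref{eq:lin} with $k=0$ and
\begin{equation}\label{eq:diff}
A=\tD(\tilde u),\qquad |B+\tF(\tilde u)|\le\Lambda b_u,\qquad |f|\le\mathcal E_0b_u .
\end{equation}
We may assume $\Lambda>0$, increasing it slightly if necessary. Take $\eta=c/\Lambda$ in \eqref{eq:bu2} and use \textbf{(S2)}. For $c$ small, and after reducing $\tau$ by a structural factor,
\begin{equation}\label{eq:Bsmall}
\sup_{s\ge0}\|B\|_{Y(s,s+\tau)}\le C\tau^{1/2}+Cc\le\delta .
\end{equation}
If the two problems coincide, then $w^0=0$ and $f=0$. Lemma~\ref{lem:L2}(ii), applied on successive intervals, gives $w=0$.

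Suppose finally that $u^0$ is continuous, and that $\tilde u$ is a bounded solution of the same problem with $\fD(\tilde u)$ uniformly coercive. Then \eqref{eq:diff} holds with $f=0$ and a larger $\Lambda$. The right-hand side of \eqref{eq:bu2} can be made arbitrarily small, so we can arrange $\|B\|_{Y(s,s+\tau)}\le\delta'$. Again $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep \eqref{eq:diff} and \eqref{eq:Bsmall}. By \eqref{eq:bu1}, $\un f\le CR\mathcal E_0$. Split $w$ into the solution with $f=0$ and the solution with zero datum. Estimates \eqref{eq:pq} and \eqref{eq:X} give \eqref{eq:stab} for $t\le\tau$, and they bound $\|w(\tau)\|_\infty$. Iterating \eqref{eq:X} on intervals of length $\tau$, we find
\begin{equation}\label{eq:finite}
\|w(t)\|_\infty\le\Gamma\left(\|w^0\|_1+R\mathcal E_0\right)\qquad\text{for }\tau\le t\le T.
\end{equation}
This proves \eqref{eq:stab} with a constant that depends on $T$.

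Now assume \textbf{(S3)}, and choose $T_0\ge1$ with $e^{-\gamma T_0}\Lambda R\le c$. By \eqref{eq:bu1}, \eqref{eq:diff} and the admissibility of $\tilde u$,
\[
\sup_{t\ge T_0}\|B+F\|_{Y(t,t+1)}\le Cc+C\Lambda\left(e^{-\gamma T_0}R+|\bar u^0|\right)\le Cc\le\delta_1 .
\]
The mean of $w$ is conserved. Lemma~\ref{lem:long} on $(T_0,\infty)$ and \eqref{eq:finite} with $T=T_0$ conclude the proof.
\end{proof}

Since $\un B\le C(1+\Lambda R)$, we may also treat $Bw$ as part of the forcing in \eqref{eq:X}. With the same dependence on $T$, this gives
\begin{equation}\label{eq:wX}
\|\tilde u-u\|_{X(s,s+1)}\le\Gamma\left(\|w^0\|_\infty+R\mathcal E_0\right).
\end{equation}

\begin{rmrk}[Unbounded data]\label{rem:bmo}
Suppose that $L_0(\infty)$ and $L_1(\infty)$ are finite, and replace $KR$ by $\infty$ throughout. Then existence, uniqueness of the admissible solution and Theorem~\ref{thm:main} hold whenever $\|u^0\|_*+|\bar u^0|\le R$. The fixed point argument needs only the energy estimate. The John--Nirenberg inequality gives $\|u^0\|_{2d}\le CR$. Hence $\|u(t)\|_\infty\le CR\min(t,1)^{-1/4}$ by \eqref{eq:pq} and Lemma~\ref{lem:long}, and so $\|u\|_{Y(I)}\le CR|I|^{1/4}$. Then \eqref{eq:bmo} on $(0,2)$ and Lemma~\ref{lem:long} on $(1,\infty)$ give \eqref{eq:bu1}. The proof of \eqref{eq:bu2} holds with $\sigma^{1/4}$ in place of $\sigma^{1/2}$. The rest of the argument is unchanged.
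\end{rmrk}

For Theorem~\ref{thm:strong} we need a time-independent form of Lemma~\ref{lem:L2}.

\begin{lmm}\label{lem:window}
Let $V$ solve \eqref{eq:lin} for $t>0$ with $k=0$. Suppose that Lemma~\ref{lem:L2}(ii) applies on every interval $I$ of length $\tau\le1$, with the same constants, and that
$\|f\|_{L^2(I\times\Omega)}+\|V\|_{L^2(I;(H^1)')}\le\Delta$ on each of them. Then $N_I(V)\le\Gamma(\|V(0)\|_2+\Delta)$ on each of them, where $\Gamma$ depends only on $\tau$ and $C'$. The same holds on a bounded time interval.
\end{lmm}

\begin{proof}
Let $I=(s,s+\tau)$. We have $N_I(V)\le C'(\|V(s)\|_2+\Delta)$, and $\|V(s+\tau)\|_2\le C'(\|V(t)\|_2+\Delta)$ for every $t\in I$. Square the second inequality, average over $t$, and use $\|V\|_2^2\le\|V\|_{H^1}\|V\|_{(H^1)'}$. This gives
\[
\|V(s+\tau)\|_2^2\le\Gamma\Delta\left(\|V(s)\|_2+\Delta\right)\le\tfrac14\|V(s)\|_2^2+\Gamma\Delta^2,
\]
and the claim follows by iteration.
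\end{proof}

We also use standard elliptic facts on a $C^2$ domain. Let $A\in C(\overline\Omega)$ be coercive, and let $y\in H^1(\Omega)$ solve $\div(A\nabla y+G)=k$ with no flux. If $G$ and $k$ are bounded, then $y\in W^{1,4}$; see \cite{DK}. If $A,y\in W^{1,4}$, $G\in H^1$ and $k\in L^2$, the method of difference quotients gives $y\in H^2$ and
\begin{equation}\label{eq:ell}
\|y\|_{H^2}\le C\left(\|k\|_2+\|G\|_{H^1}+\|\nabla A\|_4\|\nabla y\|_4+\|y\|_{H^1}\right).
\end{equation}
Here $C$ depends only on $\Omega$, $m$, and the upper and lower bounds for $A$. The Gagliardo--Nirenberg inequality states that
\begin{equation}\label{eq:GN}
\|\nabla y\|_4^2\le C\|y\|_\infty\|y\|_{H^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $J(t,x,y,\xi)=\fD(t,x,y)\xi-\fF(t,x,y)y$ and $j=J(t,x,u,\nabla u)$. Since $u^0$ is continuous, \eqref{eq:bu2} lets us choose $\tau$ so that $\|1+|\nabla u|\|_{Y(I)}$ is as small as we wish whenever $|I|\le\tau$. Lemmas~\ref{lem:L2} and~\ref{lem:short} therefore accept every coefficient $B$ with $|B|\le\Gamma(1+|\nabla u|)$ that occurs below. Steps 1 and 2 apply equally to $\tilde u$, and their constants do not depend on $T$.

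\emph{Step 1: the time derivative.} By \eqref{eq:GN}, $j^0=J(0,x,u^0,\nabla u^0)$ belongs to $H^1$. By compatibility,
\[
\partial_t(u-u^0)=\div(j-j^0)+\div j^0,
\]
where the last term is a source in $L^2(\Omega)$. Moreover,
\[
\left|j-j^0-\fD(0,x,u^0)\nabla(u-u^0)\right|\le\Gamma\left(|u-u^0|+t\right)(1+|\nabla u|).
\]
By \eqref{eq:split} and Lemma~\ref{lem:L2}(ii) on $(0,h)$, we get $\|u(h)-u^0\|_2\le\Gamma h$ for $h\le\tau$.

In the same way, $v_h=(u(\cdot+h)-u)/h$ solves \eqref{eq:lin} with $A=\fD(t+h,x,u(t+h))$ and $|B|+|f|\le\Gamma(1+|\nabla u|)$. Its norm in $L^2(I;(H^1)')$ is at most $\Gamma$, because $\partial_tu=\div j$. Lemma~\ref{lem:window} gives $N_I(v_h)\le\Gamma$, and Lemma~\ref{lem:L2}(i) then bounds the flux of $v_h$ in $L^2$. Letting $h\to0$, we find that $v=\partial_tu$ satisfies $N_I(v)\le\Gamma$ and is a weak solution of
\begin{equation}\label{eq:v}
\partial_tv=\div\left(\fD(u)\nabla v+J_yv+J_t\right).
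\end{equation}
The derivatives of $J$ are evaluated at $(t,x,u,\nabla u)$. Since $u\in C([0,\infty);H^1)$ and $v\in C([0,\infty);L^2)$, the identity $v(t)=\div j(t)$ holds for every $t\ge0$.

\emph{Step 2: the $H^2$ bound.} Apply \eqref{eq:X} to $u-g$, as in Lemma~\ref{lem:apriori}. For $t\le\sigma\le1$,
\[
\|u(t)-g\|_\infty\le C\|u^0-g\|_\infty+C\sigma^{1/2}(R+\|\nabla g\|_\infty).
\]
For $t\ge\sigma$, Lemma~\ref{lem:long} gives $[u(t)]_{C^\alpha}\le CR\sigma^{-\alpha/2}$. Thus the functions $u(t)$ are equicontinuous, and $u\in C([0,\infty);C(\overline\Omega))$.

For $t>0$, $v(t)$ is bounded, by Lemma~\ref{lem:short} applied to \eqref{eq:v}. The elliptic facts give $u(t)\in W^{1,4}$, then $u(t)\in H^2$, and
\[
\|u(t)\|_{H^2}\le\Gamma\left(1+\|\nabla u(t)\|_4^2\right).
\]
Subtract from $u(t)$ a smooth uniform approximation and apply \eqref{eq:GN}. By equicontinuity, $\|\nabla u(t)\|_4^2\le\eta\|u(t)\|_{H^2}+\Gamma_\eta$ for every $\eta>0$. Hence $\|u(t)\|_{H^2}\le\Gamma$.

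\emph{Step 3: the difference at fixed time.} Let $\Delta$ be the sum of the three norms on the right-hand side of the theorem. Put $w=\tilde u-u$ and $V=\tilde v-v$. By \eqref{eq:wX}, $\|w\|_{X(s,s+1)}\le\Gamma\Delta$; this is the only place where $T$ or \textbf{(S3)} enters. Write $\tilde j-j=\tD(\tilde u)\nabla w+G$. Then $|G|\le\Gamma\Delta(1+|\nabla u|)$ and
\[
|\nabla G|\le\Gamma\Delta\left(1+|\nabla u|^2+|\nabla^2u|\right)+\Gamma(1+|\nabla u|)|\nabla w| .
\]
So $\|G\|_{H^1}\le\Gamma(\Delta+\|\nabla w\|_4)$. At $t=0$ this and \eqref{eq:GN} give $\|V(0)\|_2\le\Gamma\Delta$. At any time, \eqref{eq:ell} and \eqref{eq:GN} give
$\|w\|_{H^2}\le\Gamma(\Delta+\|V\|_2+\Delta^{1/2}\|w\|_{H^2}^{1/2})$, and therefore
\begin{equation}\label{eq:wH2}
\|w(t)\|_{H^2}\le\Gamma\left(\Delta+\|V(t)\|_2\right).
\end{equation}
The same computation compares $u(t')$ with $u(t)$. The role of $\Delta$ is then played by $\|u(t')-u(t)\|_\infty$ plus the $C^1$ distance between the coefficients frozen at $t'$ and at $t$. It follows that $u\in C([0,\infty);H^2)$, and likewise for $\tilde u$.

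\emph{Step 4: the difference of the time derivatives.} Subtracting the two equations \eqref{eq:v}, we see that $V$ solves \eqref{eq:lin} with $A=\tD(\tilde u)$, $B=J_y$ and
\[
f=\big(\tD(\tilde u)-\fD(u)\big)\nabla v+(\tilde J_y-J_y)\tilde v+\tilde J_t-J_t .
\]
We have
\[
|f|\le\Gamma\Delta|\nabla v|+\Gamma(1+|\tilde v|)\big(\Delta(1+|\nabla u|)+|\nabla w|\big).
\]
Lemma~\ref{lem:L2}(i), Step 1 and \eqref{eq:wX} show that $\|f\|_{L^2(I\times\Omega)}\le\Gamma\Delta$. Also
$\|V\|_{L^2(I;(H^1)')}\le\|\tilde j-j\|_{L^2(I\times\Omega)}\le\Gamma\Delta$.
Lemma~\ref{lem:window} gives $N_I(V)\le\Gamma\Delta$. Together with \eqref{eq:wH2}, this is the required estimate.
\end{proof}

\section{Counterexamples}

We prove Theorem~\ref{thm:sharp}, identifying $\R^2$ with $\mathbb C$.

\begin{proof}[Proof of (a)]
Consider $\partial_tu=\partial_x(\partial_xu+\epsilon u^2)$ for complex $u$. Here $\Phi=0$, $\Psi(y)$ is multiplication by $-y$, and $L_0(\rho)=\rho$. The function
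\[
\theta=1-2e^{-\pi^2t}\sin\pi x+ie^{-9\pi^2t}\sin3\pi x
\]
solves the heat equation and equals $1$ at $x=0,1$. Its imaginary part vanishes only at $x=0,\frac13,\frac23,1$. At $x=\frac13,\frac23$ its real part is $1-\sqrt3e^{-\pi^2t}$. So $\theta$ has no zero before $t_*=(\log3)/(2\pi^2)$.

On $[0,t_*)$, the Cole--Hopf transform $u=\theta_x/(\epsilon\theta)$ is a smooth solution. Its flux $\theta_t/(\epsilon\theta)$ vanishes at both endpoints. Since $\theta(t_*,\frac13)=0\ne\theta_x(t_*,\frac13)$, it becomes unbounded as $t\to t_*$. Bounded weak solutions of this semilinear equation are unique, by the energy estimate and Gronwall's lemma, so none exists beyond $t_*$.

The datum is smooth and odd about $x=\frac12$, so \textbf{(S2)} and \textbf{(S3)} hold. The quantity $\epsilon\|u^0\|_\infty$ does not depend on $\epsilon$.
\end{proof}

In (b) and (c) we write $z=(u_1-1)+i(u_2-1)$. We fix $S\in C_c^\infty((0,\infty)^2;\mathbb C)$ with $S(u_1,u_2)=z$ for $|z|\le\frac12$. Then $L_0(\infty)$ and $L_1(\infty)$ are finite, and \textbf{(S1)} holds for small $\epsilon$ whatever the datum.

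\begin{proof}[Proof of (b)]
Consider
\begin{equation}\label{eq:exb}
\partial_tz=\partial_x\left(\partial_xz+i\epsilon S(u_1,u_2)\,\partial_xu_3\right),\qquad\partial_tu_3=\partial_x^2u_3,
\end{equation}
with $u_1^0=u_2^0=1$ and $u_3^0=x_0^{-1}\mathbf 1_{(0,x_0)}$, where $x_0=\epsilon/10$. These are probability densities, so \textbf{(S3)} holds for small $\epsilon$. Moreover $\epsilon\|u^0\|_*\le10$. One solution has $z=0$; we construct others.

Let $v=x_0u_3$. While $|z|\le\frac12$, the first equation reads $z_t=(z_x+10iv_xz)_x$. Suppose that
\begin{equation}\label{eq:U}
U_t=U_{xx}+qU,\qquad U(t,0)=U(t,1)=0,\qquad q=25v_x^2 .
\end{equation}
Since $v_t=v_{xx}$, a direct computation shows that $\zeta=e^{-5iv}U$ solves $\zeta_t=\zeta_{xx}+10iv_x\zeta_x$. Then $z=\zeta_x$ solves the first equation, and its flux $\zeta_t$ vanishes at the endpoints. So we look for a nonzero solution of \eqref{eq:U} that vanishes fast enough at $t=0$.

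The function $-v_x$ is the Dirichlet heat kernel with pole $x_0$. Put $\kappa=25/(4\pi)$ and $\xi=(x-x_0)/\sqrt t$, and note that $\sqrt3<\kappa<2$. By the maximum principle, $0\le q\le\kappa/t$. By the method of images, $q-\kappa t^{-1}e^{-\xi^2/2}$ is $O(t^n)$ as $t\to0$ for every $n$, uniformly on $[0,1]$.

Let $h>0$ be the ground state on $\R$ of
\[
-h''+\Big(\frac{\xi^2}{16}+\frac14-\kappa e^{-\xi^2/2}\Big)h=-\mu h .
\]
For $\kappa=0$ the ground state would be $e^{-\xi^2/8}$, with eigenvalue $\frac12$. Using this function in the Rayleigh quotient gives the lower bound in
\[
\frac12<\frac\kappa{\sqrt3}-\frac12\le\mu\le\kappa-\frac12<\frac32 .
\]
The upper bound follows from $e^{-\xi^2/2}\le1$. Both $h$ and $h'$ are bounded, and $U_0=t^\mu e^{-\xi^2/8}h(\xi)$ solves
\[
\partial_tU_0=\partial_x^2U_0+\kappa t^{-1}e^{-\xi^2/2}U_0 .
\]
Take $\chi\in C_c^\infty(0,1)$ equal to $1$ near $x_0$. The error $r=(\partial_t-\partial_x^2-q)(\chi U_0)$ satisfies $\|r(t)\|_\infty=O(t^2)$ on $(0,1]$. With $e^{t\Delta}$ the Dirichlet heat semigroup, we solve
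\[
E(t)=\int_0^te^{(t-s)\Delta}(qE-r)(s)\,ds
\]
in the norm $\sup_{0<t\le1}t^{-3}\|E(t)\|_\infty$. The right-hand side is a contraction, with constant $\kappa/3<1$. The gradient bound for the semigroup gives $\|E_x(t)\|_\infty=O(t^{5/2})$.

Thus $U=\chi U_0+E$ solves \eqref{eq:U} and is smooth for $t>0$. It is nonzero, because $U(t,x_0)=h(0)t^\mu+O(t^3)$. It extends to $t\ge1$ with $U$ and $U_x$ bounded, since $q$ decays exponentially. Consequently $z=e^{-5iv}(U_x-5iv_xU)$ is bounded, and $\|z(t)\|_\infty=O(t^{\mu-1/2})\to0$ as $t\to0$. It is nonzero, since $\zeta$ is nonzero and vanishes at the endpoints.

For every $T$, $v_xz\in L^2((0,T)\times\Omega)$. The energy estimate on $(t',T)$, with $t'\to0$, gives $z\in L^2(0,T;H^1)$. For every small $\eta$, the pair $(\eta z,u_3)$ is therefore a nonnegative admissible solution of \eqref{eq:exb} with the prescribed datum.
\end{proof}

These solutions also solve the system in which $S$ is replaced by $z$. Its diffusion matrix is affine in $u$, and along the solutions it tends uniformly to the identity as $\eta\to0$.

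\begin{proof}[Proof of (c)]
Consider
\[
\partial_tz=\partial_x\left(\partial_xz+i\epsilon S(u_1,u_2)\,u_3\right),\qquad\partial_tu_3=\partial_x^2u_3,
\]
and the constant solution $u=(1,1,7/\epsilon)$. Condition \textbf{(S2)} holds, and $\epsilon|\bar u^0|$ is bounded. The function
\[
\zeta=e^{(49/4-\pi^2)t}e^{-7ix/2}\sin\pi x
\]
solves $\zeta_t=\zeta_{xx}+7i\zeta_x$ and vanishes at the endpoints. It grows exponentially, since $7>2\pi$. The admissible solution $\tilde u$ with initial values $z=\eta\zeta_x(0,\cdot)$ and $u_3=7/\epsilon$ is given by $z=\eta\zeta_x$ until $\|z(t)\|_\infty$ reaches $\frac12$. At that time $\|\tilde u-u\|_1$ is a positive number independent of $\eta$. On the other hand $\bar w^0=0$, and $w^0=O(\eta)$ in every norm. Letting $\eta\to0$ proves the claim.
\end{proof}

\appendix
\section{Proof of Lemmas \ref{lem:L2}, \ref{lem:short} and \ref{lem:long}}\label{app}

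We rely on three classical facts about scalar equations with bounded measurable coefficients. They also hold when $D_i$ is replaced by its transpose or by the identity.

\begin{itemize}
\item[(F1)] There is $\beta\in(0,1)$ with the following property. If $\partial_tv=\div(D_i\nabla v)$ in $Q_r(t,x)$, $r\le2$, with no flux through $\partial\Omega$, then for $\rho\le r/4$
\[
\sup_{Q_{r/4}}|v|+\Big(\frac r\rho\Big)^\beta\Big(\osc_{Q_\rho}v+\rho^{-d/2}\|\nabla v\|_{L^2(Q_\rho)}\Big)\le Cr^{-d/2}\sup_{t-r^2<t'<t}\|v(t')\|_{L^2(\Omega_r(x))}.
\]
\item[(F2)] The fundamental solution of the same equation in $\Omega$ is nonnegative. For $0<t-s\le2$ it is at most $C(t-s)^{-d/2}\exp(-|x-y|^2/(C(t-s)))$.
\item[(F3)] There is a structural $H\ge2$ such that nonnegative solutions of $\partial_tv=\div(D_i\nabla v-F_iv)$ on $(s,\infty)\times\Omega$ satisfy $\sup_\Omega v(s+1)\le H\inf_\Omega v(s+2)$.
\end{itemize}
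Fact (F1) combines the De Giorgi--Nash--Moser estimates with Caccioppoli's inequality. Fact (F3) is Harnack's inequality along a chain of cylinders. For the interior statements see \cite{Mo,AS,LSU}. Near the boundary, the flattening $(x',x_d)\mapsto(x',x_d-\varphi(x'))$ and an even reflection reduce them to the interior case. For (F2) see \cite{Da}.

We set $\alpha=\beta/2$. In the next three proofs $I=(0,s')$ with $s'\le2$, and we omit $I$ from the norms. For source terms we use
\[
\|k\|_Z=\sup\Big\{r^{-d}\big(\sqrt t/r\big)^\alpha\|k\|_{L^1(Q_r(t,x))}:\ x\in\overline\Omega,\ 0<r^2\le t\le s'\Big\}.
\]
The analogue of \eqref{eq:Y2} holds for this norm.

\begin{lmm}\label{lem:scalar}
Let $w$ be the weak solution of $\partial_tw=\div(D\nabla w+f)+k$ with datum $w^0$, and let $\Theta=\|f\|_Y+\|k\|_Z$. Then
\[
\|w\|_X\le C(\|w^0\|_\infty+\Theta),\qquad\|\nabla w\|_Y\le C(\|w^0\|_*+\Theta).
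\]
\end{lmm}

\begin{proof}
The system is decoupled, so we take $m=1$. Fix $(t,x)$, and put $r_n=2^{-n}\sqrt t$, $Q^n=Q_{r_n}(t,x)$ and $\omega(y)=e^{-|y-x|/r_0}$. Covering $\Omega$ by balls of radius $r_0$, we find
\begin{equation}\label{eq:cover}
\int_0^t\!\!\int_\Omega\omega|f|^2\le Cr_0^d\|f\|_Y^2,\qquad\int_0^t\!\!\int_\Omega\omega|k|\le Cr_0^d\|k\|_Z .
\end{equation}
The kernel in (F2) is at most $Cr_n^{-d}$ on $Q^n\setminus Q^{n+1}$, and at most $Cr_0^{-d}\omega$ outside $Q^0$. Summing over $n$ gives
\begin{equation}\label{eq:pot}
\|w\|_{L^\infty(I\times\Omega)}\le C\|k\|_Z\qquad\text{when }w^0=0\text{ and }f=0 .
\end{equation}

In general, write $w=\sum_{n\ge-1}w_n$ on $(0,t)\times\Omega$. For $n\ge0$, $w_n$ has zero datum and sources $f,k$ restricted to $Q^n\setminus Q^{n+1}$. The term $w_{-1}$ has datum $w^0$ and sources restricted to the complement of $Q^0$. The series converges in the energy norm, and $w_n$ solves the homogeneous equation in $Q^{n+1}$. Let $\Theta'=\Theta+(r_0^{-d}\int_\Omega\omega|w^0|^2)^{1/2}$. We claim that
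\begin{equation}\label{eq:piece}
\sup_{t'\le t}\|w_n(t')\|_{L^2(\Omega_{r_0}(x))}+\|\nabla w_n\|_{L^2(Q^0)}\le C2^{-n\alpha}r_n^{d/2}\Theta' .
\end{equation}
By linearity we treat the part due to $k$ separately. Let $n\ge0$. For the part due to $f$, the claim is the energy estimate. The part due to $k$ is bounded by $C2^{-n\alpha}\|k\|_Z$, by \eqref{eq:pot} on $(t-r_n^2,t)$ and the analogue of \eqref{eq:Y2}. Its energy is then at most $C2^{-n\alpha}\|k\|_Z\|k\|_{L^1(Q^n)}\le C4^{-n\alpha}r_n^d\|k\|_Z^2$. For $n=-1$ we argue in the same way, testing the equation with $\omega$ times the solution. We use $|\nabla\omega|\le\omega/r_0$, Gronwall's lemma on an interval of length $r_0^2$, \eqref{eq:cover} and \eqref{eq:pot}. This proves \eqref{eq:piece}.

Fix $l\ge0$, and let $a_l=\sum_{n\le l-3}w_n(t,x)$. For $n\le l-3$ we apply (F1) to $w_n$ in $Q^{n+1}$. For $n\ge l-2$ we use \eqref{eq:piece} directly. We obtain $|a_l|\le C\Theta'$ and
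\begin{multline*}
r_l^{-d/2}\left(\|w(t)-a_l\|_{L^2(\Omega_{r_l}(x))}+\|\nabla w\|_{L^2(Q^l)}\right)\\
\le C\Theta'\Big(\sum_{n\le l-3}2^{-(l-n)\beta-n\alpha}+\sum_{n\ge l-2}2^{-(n-l)d/2-n\alpha}\Big)\le C2^{-l\alpha}\Theta' .
\end{multline*}
Since $\Theta'\le\Theta+C\|w^0\|_\infty$, this bounds $\|\nabla w\|_Y$. Lebesgue's differentiation theorem and Campanato's criterion give the other two terms of $\|w\|_X$.

For the second estimate, apply the last display to $w-a$, where $a$ is the mean of $w^0$ on $\Omega_{r_0}(x)$. By doubling, the mean of $w^0$ on $\Omega_{2^nr_0}(x)$ differs from $a$ by at most $Cn\|w^0\|_*$. Hence $\int_\Omega\omega|w^0-a|^2\le Cr_0^d\|w^0\|_*^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
(i) We test the equation of a bounded potential, a device familiar from problems with quadratic growth \cite{LSU}. By truncation, density and Fatou's lemma, we may assume that $b$ is bounded, $\|b\|_Y=1$, and $v$ is smooth on $\overline I\times\overline\Omega$. Let $P$ solve $\partial_tP=\Delta P+|b|^2$ with no flux and $P(0)=0$. Since $\||b|^2\|_Z\le1$, \eqref{eq:pot} gives $0\le P\le C$.

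Write $N=N_I(v)$ and $\Sigma=\||v|\nabla P\|_{L^2(I\times\Omega)}$. For $n=1,2$, the function $P^nv$ has norm at most $C(N+\Sigma)$ in both $L^2(I;H^1)$ and $L^\infty(I;L^2)$. Therefore $|\iint P^nv\cdot\partial_tv|\le CN(N+\Sigma)$. Testing the equation for $P$ with $|v|^2$ gives
\[
\iint|b|^2|v|^2=\int_\Omega(P|v|^2)(s')-2\iint Pv\cdot\partial_tv+\iint\nabla P\cdot\nabla|v|^2\le CN(N+\Sigma).
\]
Testing it with $P|v|^2$ gives
\[
\Sigma^2\le\iint|b|^2P|v|^2+\iint P^2v\cdot\partial_tv-\iint P\nabla P\cdot\nabla|v|^2\le CN(N+\Sigma).
\]
So $\Sigma\le CN$, and (i) follows.

(ii) For $B=0$ this is Lions' theorem and the energy estimate. In general, send $f'\in L^2(I\times\Omega)$ to $Bw'$, where $w'$ solves the problem with $B=0$ and forcing $f+f'$. By (i), this map is a contraction when $\delta'$ is small. Its fixed points correspond to the weak solutions of \eqref{eq:lin}. The estimate follows by absorbing the term $Bw$.
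\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
Take $\delta\le\lambda/2$ so small that Lemma~\ref{lem:L2}(ii) applies. We have $\|(A-D)\nabla v+Bv\|_Y\le\delta\|v\|_X$. By Lemma~\ref{lem:scalar}, we can solve \eqref{eq:lin} by a Neumann series around the diagonal problem, and this gives \eqref{eq:X}. When $B=0$, each term of the series depends only on the gradient of the previous one, and we obtain \eqref{eq:bmo}.

Now let $f=0$ and $w^0\in L^\infty$, and suppose first that $B$ is bounded. For $t_1\in I$ and $\varphi\in L^\infty(\Omega)$, consider the adjoint problem
\[
-\partial_tv=\div(A^*\nabla v)-B^*\nabla v\quad\text{on }(0,t_1),\qquad v(t_1)=\varphi .
\]
The bound $\|B\|_{L^2(Q_r)}\le\delta r^{d/2}$ holds on every cylinder contained in $(0,t_1)\times\Omega$, so it survives time reversal. In reversed time we therefore have $\|B^*\nabla v\|_Z\le\delta\|\nabla v\|_Y$. Lemma~\ref{lem:scalar} and a Neumann series produce a solution with $|v|\le C\|\varphi\|_\infty$. Since $\int_\Omega w(t_1)\cdot\varphi=\int_\Omega w^0\cdot v(0)$, we get
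\[
\|w(t_1)\|_1\le C\|w^0\|_1 .
\]
For general $B$, replace $B$ by $B_n=B\mathbf 1_{\{|B|\le n\}}$. The corresponding solutions converge to $w$ in $C(\overline I;L^2)$ by Lemma~\ref{lem:L2}(ii), because $(B_n-B)w\to0$ in $L^2$. So the $L^1$ bound persists.

For $\theta\in(0,1)$, this bound and \eqref{eq:X} on $(t/2,t)$ give
\[
\|w(t)\|_\infty\le C(\theta\sqrt t)^{-d}\|w(t)\|_1+(\theta\sqrt t)^\alpha[w(t)]_{C^\alpha}\le C\theta^{-d}t^{-d/2}\|w^0\|_1+C\theta^\alpha\|w(t/2)\|_\infty .
\]
Multiply by $t^{d/2}$ and take the supremum over $t$, which is finite. For small $\theta$ the last term is absorbed. We have now proved \eqref{eq:pq} for $(p,q)=(1,1)$, $(1,\infty)$ and $(\infty,\infty)$. The Riesz--Thorin theorem gives the other pairs. Unbounded data are reached by truncation and Lemma~\ref{lem:L2}(ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:long}]
We first treat the reference problem by Doeblin's argument. The equation in (F3) preserves positivity and the mean. So a nonnegative solution satisfies $v(t+1)\le H\bar v$ and $v(t+2)\ge\bar v/H$ for $t\ge s$. For a general solution, apply this to the solutions issued from the positive and negative parts of $v(t)$. We obtain $\|v(t+1)\|_\infty\le H\|v(t)\|_1/|\Omega|$ and
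\[
\|v(t+2)\|_1\le\Big(1-\frac1H\Big)\|v(t)\|_1+\frac1H\Big|\int_\Omega v\Big| .
\]
By iteration, there is a structural integer $n$ such that solutions of the decoupled reference system satisfy
\begin{equation}\label{eq:doeblin}
\|v(t+n)\|_\infty\le\tfrac14\|v(t)\|_\infty+C|\bar v| .
\end{equation}

Let $\delta_1\le\delta/2$. By \eqref{eq:Y1}, Lemma~\ref{lem:short} applies to \eqref{eq:lin} on all intervals of a fixed structural length. Iterating \eqref{eq:X} bounds $w$ on $(t,t+n+1)\times\Omega$. Applying \eqref{eq:X} once more, with $Bw$ as part of the forcing, we get
\begin{equation}\label{eq:block}
\sup_{t\le t'\le t+n}\|w\|_{X(t',t'+1)}\le C\left(\|w(t)\|_\infty+\un f\right),
\end{equation}
with $C$ independent of $\delta_1$.

Let $v$ solve the reference system with $v(t)=w(t)$. Then $w-v$ solves the reference system with zero datum and forcing $(A-D)\nabla w+(B+F)w+f$. On $(t',t'+1)$, the $Y$ norm of this forcing is at most $\delta_1\|w\|_{X(t',t'+1)}+\un f$. We estimate $w-v$ by iterating \eqref{eq:X}, and combine the result with \eqref{eq:doeblin} and \eqref{eq:block}:
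\[
\|w(t+n)\|_\infty\le\left(\tfrac14+C\delta_1\right)\|w(t)\|_\infty+C\left(|\bar w^0|+\un f\right).
\]
Choose $\delta_1$ with $C\delta_1\le\frac14$. Iterating and using \eqref{eq:block} proves the lemma, with $\gamma=(\log2)/n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} L. Alasio, M. Bruna and Y. Capdeboscq, Stability estimates for systems with small cross-diffusion. arXiv:1801.06470.
\bibitem{ARSW} L. Alasio, H. Ranetbauer, M. Schmidtchen and M.-T. Wolfram, Trend to equilibrium for systems with small cross-diffusion. arXiv:1906.08060.
\bibitem{AS} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations. \emph{Arch. Rational Mech. Anal.} 25 (1967) 81--122.
\bibitem{Au} P. Auscher, Regularity theorems and heat kernel for elliptic operators. \emph{J. London Math. Soc.} 54 (1996) 284--296.
\bibitem{AB} P. Auscher and S. Bechtel, Existence and uniqueness of weak solutions to quasilinear PDEs with critical data. arXiv:2605.00439.
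\bibitem{AEK} P. Auscher, M. Egert and B. W. Kosmala, Singular solutions to parabolic equations in one space dimension. arXiv:2609.17351.
\bibitem{BBEP} J. Berendsen, M. Burger, V. Ehrlacher and J.-F. Pietschmann, Strong solutions and weak-strong stability in a system of cross-diffusion equations. arXiv:1812.10711.
\bibitem{BC} M. Bruna and S. J. Chapman, Diffusion of multiple species with excluded-volume effects. \emph{J. Chem. Phys.} 137 (2012) 204116.
\bibitem{BDPS} M. Burger, M. Di Francesco, J.-F. Pietschmann and B. Schlake, Nonlinear cross-diffusion with size exclusion. \emph{SIAM J. Math. Anal.} 42 (2010) 2842--2871.
\bibitem{CJSY} J. A. Carrillo, A. J\"ungel, J. Skrzeczkowski and Y. Yao, Non-uniqueness of weak solutions to cross-diffusion systems with advection. arXiv:2606.25783.
\bibitem{CRR} C. Choquet, C. Rosier and L. Rosier, Well posedness of general cross-diffusion systems. \emph{J. Differential Equations} 300 (2021) 386--425.
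\bibitem{Da} D. Daners, Heat kernel estimates for operators with boundary conditions. \emph{Math. Nachr.} 217 (2000) 13--41.
\bibitem{DM} L. Desvillettes and A. Moussa, Perturbative global solutions of a large class of cross diffusion systems in any dimension. arXiv:2403.00391.
\bibitem{DK} H. Dong and D. Kim, The conormal derivative problem for higher order elliptic systems with irregular coefficients. \emph{Contemp. Math.} 581 (2012) 69--97.
\bibitem{HK} S. Hofmann and S. Kim, Gaussian estimates for fundamental solutions to certain parabolic systems. \emph{Publ. Mat.} 48 (2004) 481--496.
\bibitem{JS} H. Jia and V. \v Sver\'ak, Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space? \emph{J. Funct. Anal.} 268 (2015) 3734--3766.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations. \emph{Adv. Math.} 157 (2001) 22--35.
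\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society (1968).
\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964) 101--134.
\bibitem{PS} P. Pol\'a\v cik and V. \v Sver\'ak, Zeros of complex caloric functions and singularities of complex viscous Burgers equation. arXiv:math/0612506.
\bibitem{SW} C. Seis and D. Winkler, A well-posedness result for a system of cross-diffusion equations. arXiv:2011.09186.
\bibitem{SJ} J. Star\'a and O. John, Some (new) counterexamples of parabolic systems. \emph{Comment. Math. Univ. Carolin.} 36 (1995) 503--510.
\end{thebibliography}

\end{document}
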